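\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Short Analysis of Local Search for Set Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In weighted $k$-Set Cover, we must cover a universe as cheaply as
  possible by sets of size at most $k$. Gupta, Lee, and Li (SOSA '23)
  showed that non-oblivious local search achieves the ratios $H_k$,
  $H_k-\Omega(1/k)$, and $H_k-\Omega((\log k)^2/k)$ when a move may add
  one, two, and $k$ sets respectively. Each ratio has its own potential
  and its own analysis.

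  Do three widths need three proofs? We obtain all three guarantees
  from one short charging argument. The potential is given by a single
  formula, and the proof needs no pairing of optimal sets and no
  calculus. It also gives better constants, and shows that moves of
  width $O(\sqrt k)$ suffice for the third guarantee.
\end{abstract}

\section{Introduction}

An instance of (weighted) $k$-Set Cover consists of a universe $U$ and
a family $\cS$ of sets with union $U$, where each $S\in\cS$ has at most
$k$ elements and a weight $w(S)>0$. We want a cheapest subfamily that
still covers $U$. Throughout, $2\le k\le |U|$, the input size is $n$,
and $H_t=\sum_{i=1}^t 1/i$. The greedy algorithm has ratio
$H_k$~\cite{Joh74,Lov75,Chv79}, while ratio $\ln k-O(\ln\ln k)$ is hard
to achieve~\cite{Tre01}. Between these bounds, Hassin and
Levin~\cite{HL05} reached $H_k-\Omega(1/k^8)$ by modifying the greedy
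algorithm.

What can local search do? A \emph{non-oblivious} local
search~\cite{KMSV98} judges its moves by an auxiliary potential instead
of the cost. It has \emph{width} $p$ if a move adds at most $p$ sets.
Building on work of Traub and Zenklusen~\cite{TZ22}, Gupta, Lee, and Li
proved the following.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{GLL23}}]
  \label{thm:gll}
  For every $\eps>0$, $k$-Set Cover has non-oblivious local search
  algorithms of widths $1$, $2$, and $k$ with respective ratios
  \[
    H_k+\eps,\qquad H_k-\Omega(1/k)+\eps,\qquad
    H_k-\Omega((\log k)^2/k)+\eps .
  \]
  The first two run in time $\poly(n,1/\eps)$, and the third in time
  $n^{O(k)}\poly(1/\eps)$.
\end{theorem}

For width $1$, their proof uses Rosenthal's potential~\cite{Ros73},
which charges a set of size $t$ its weight times $H_t$. For width $2$,
it arranges the optimal sets meeting each current set in a cycle, tests
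consecutive pairs, and uses a case distinction and an averaging step to
measure the gain from partly emptying a set. A second potential is then
fitted to the result. For width $k$, it uses other test moves and a
third potential, which is verified by an integral estimate. We know of
no simpler proof in the literature; the recent application to robust
optimization in~\cite{KMN26} reuses the width-$1$ analysis. We replace
the three arguments by one.

\begin{theorem}
  \label{thm:main}
  Let $p$ be a positive integer with $p^2\le 2k$ or $p=k$. For every
  $\eps>0$, $k$-Set Cover has a width-$p$ non-oblivious local search
  algorithm with running time $n^{O(p)}\poly(1/\eps)$ and ratio at most
  \[
    H_k-\frac{(H_p-1)^2}{3k}+\eps .
  \]
\end{theorem}

Theorem~\ref{thm:gll} consists of the cases $p=1,2,k$. Taking
$p=\lfloor\sqrt{2k}\rfloor$ also saves $\Omega((\log k)^2/k)$, and
lowers the exponent of the running time from $O(k)$ to $O(\sqrt k)$.

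Two choices make the proof short. First, we discount Rosenthal's
increments $1/t$ \emph{only for $t\le p$}. A current set of size at most
$p$ can be emptied in one move, and a larger one has no discount to make
up for. So we never need an extra gain from partly emptying a set, and
the separate width-$2$ argument disappears. Second, we divide the $t$th
increment by $1+(H_t-1)/k$. With this choice, the inequality needed from
the potential follows by comparing two sums term by term.

The framework is that of~\cite{GLL23}: the local moves, potentials with
non-increasing increments, and the test moves, which are taken from
their width-$k$ analysis. They add up the test moves with
multiplicities, whereas we do the equivalent accounting with the
\emph{slack} of each optimal set. Bounding the slack of small moves by
means of larger ones is a device used for set packing by Thiery and
Ward~\cite{TW23}. No result from these papers is assumed below.

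Section~\ref{sec:search} defines the search, Section~\ref{sec:gap}
bounds its locality gap, and Section~\ref{sec:time} bounds its running
time.

\section{The Local Search}
\label{sec:search}

A \emph{solution} is a partition $\cF$ of $U$ in which each part $T$ is
labeled by a set of $\cS$ containing it. We write $w(T)$ for the weight
of the label. The labels form a cover of weight at most
$w(\cF):=\sum_{T\in\cF}w(T)$. The local moves are as follows:
\begin{quote}
  Choose $S_1,\dots,S_q\in\cS$ with $1\le q\le p$, and delete their
  union from all current parts. For each $i$, create the part
  $S_i\setminus(S_1\cup\dots\cup S_{i-1})$ with label $S_i$. Discard
  empty parts.
\end{quote}

\subsection{A Discounted Potential}

Let $h_t:=H_t-1$ for $1\le t\le p$, and $h_t:=0$ for $p<t\le k$. The
search tries to decrease the potential
\[
  \Psi(\cF):=\sum_{T\in\cF}w(T)\,F_{|T|},
  \qquad\text{where}\quad
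  F_t:=f_1+\dots+f_t
  \quad\text{and}\quad
  f_t:=\frac1{t\,(1+h_t/k)} .
\]
The sequence $f_t$ is non-increasing. This is clear within each of the
ranges $t\le p$ and $t>p$. If the second range is nonempty, then
$p^2\le 2k$, and $h_p\le p/2$ gives
$1/f_p\le p+p^2/(2k)\le p+1=1/f_{p+1}$.

\section{A Single Analysis for the Three Widths}
\label{sec:gap}

Let $\cF^*\subseteq\cS$ be an optimal cover. The plan is to give each
$S\in\cF^*$ a budget of $F_k\,w(S)$. It pays a price for each of its
elements, and then gives each of them a $1/k$ fraction of what is left.
At a local optimum, the elements of every part collect at least the
weight of that part.

\begin{theorem}[Locality Gap]
  \label{thm:gap}
  Let $\delta\ge0$. If no move decreases $\Psi(\cF)$ by more than
  $\delta$, then
  \[
    w(\cF)\le F_k\,w(\cF^*)+\delta\,|\cF^*| .
  \]
\end{theorem}

\begin{proof}
  Give each element $e$ of a part $T$ the \emph{price}
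  $y(e):=w(T)f_{|T|}$, and write $y(X):=\sum_{e\in X}y(e)$. By the
  definition of $f$,
  \begin{equation}
    w(T)=y(T)+\tfrac1k\,h_{|T|}\,y(T). \label{eq:weight}
  \end{equation}
  Since $f$ is non-increasing, deleting elements from a part lowers its
  potential by at least their total price. Deleting all of a part $T$ of
  size $t\le p$ gains more: as $h_i\le h_t$ for $i\le t$, its potential
  falls by
  \begin{equation}
    w(T)F_t\ \ge\ \frac{w(T)\,H_t}{1+h_t/k}\ =\ y(T)+h_t\,y(T).
    \label{eq:empty}
  \end{equation}

  Assign each $e\in U$ to one set $S_e\in\cF^*$ containing it, and
  define the \emph{slack} of $S\in\cF^*$ as
  \[
    \sigma(S):=F_k\,w(S)+\delta-\sum_{e:\,S_e=S}y(e).
  \]
  Consider the test move that adds a family $\cC\subseteq\cF^*$ with
  $1\le|\cC|\le p$ and union $X$. Let $D$ be the potential lost by the
  old parts. The new parts have potential at most $F_k\,w(\cC)$, so
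  $D\le F_k\,w(\cC)+\delta$ by hypothesis. The elements assigned to sets
  of $\cC$ all lie in $X$, and hence
  \begin{equation}
    \sum_{S\in\cC}\sigma(S)\ \ge\ D-y(X)\ \ge\ 0. \label{eq:test}
  \end{equation}
  Taking $\cC=\{S\}$ shows that every slack is nonnegative. For a part
  $T$ with $|T|\le p$, take $\cC=\{S_e:e\in T\}$. This move empties $T$,
  so $D-y(X)\ge h_{|T|}\,y(T)$ by~\eqref{eq:empty}, and~\eqref{eq:test}
  gives
  \begin{equation}
    h_{|T|}\,y(T)\ \le\ \sum_{e\in T}\sigma(S_e). \label{eq:charge}
  \end{equation}
  This also holds for $|T|>p$, where the left side is zero.
  Substitute~\eqref{eq:charge} into~\eqref{eq:weight} and sum over the
  parts. At most $k$ elements are assigned to any one set, so
  \[
    w(\cF)\ \le\ y(U)+\frac1k\sum_{e\in U}\sigma(S_e)
    \ \le\ y(U)+\sum_{S\in\cF^*}\sigma(S)
    \ =\ F_k\,w(\cF^*)+\delta\,|\cF^*| . \qedhere
  \]
\end{proof}

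\subsection{The Improvement over $H_k$}

For $t\le p$ we have $h_t=\sum_{i=2}^t 1/i\le h_p\le k/2$. Therefore
\begin{equation}
  H_k-F_k=\sum_{t=2}^p\frac{h_t}{t\,(k+h_t)}
  \ \ge\ \frac1{k+h_p}\sum_{2\le i\le t\le p}\frac1{i\,t}
  \ \ge\ \frac{h_p^2}{2(k+h_p)}
  \ \ge\ \frac{(H_p-1)^2}{3k}. \label{eq:ratio}
\end{equation}
For $p=2$ the saving is exactly $1/(4k+2)$, compared with the $1/(8k)$
stated in~\cite{GLL23}. For $p=k$ it is at least
$(\frac12-o(1))(\ln k)^2/k$, compared with
$(\frac1{16}+o(1))(\ln k)^2/k$ for the potential used there.

\subsection{A Remark on the Integrality Gap}

The LP bound of~\cite{GLL23} for width $1$ can be read from the same
prices. If $p=1$ and $\delta=0$, then $y(U)=w(\cF)$, and testing any
$S\in\cS$ gives $y(S)\le H_k\,w(S)$. So every fractional cover $x$
satisfies $w(\cF)\le\sum_S x_S\,y(S)\le H_k\sum_S x_S\,w(S)$.

\section{An Efficient Implementation}
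\label{sec:time}

As usual (see~\cite[\S9.1]{WS11}), we bound the number of steps by
accepting only moves that make enough progress.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Start from the partition into singletons, each labeled by a cheapest
  set containing it. Let $L$ be the largest weight among these labels.
  Then $L\le w(\cF^*)$, and since $F_1=1$, the initial potential is at
  most $|U|L$. Put $\delta:=\eps L/|U|$, and keep making moves that
  decrease $\Psi$ by more than $\delta$ until none exists.

  The potential is nonnegative, so there are at most $|U|^2/\eps$ steps.
  Each step tries at most $p\,|\cS|^p$ moves. The $f_t$ are rationals of
  polynomial bit length, so each move can be evaluated exactly in
  polynomial time. At termination, Theorem~\ref{thm:gap} and
  $|\cF^*|\le|U|$ give
  \[
    w(\cF)\le F_k\,w(\cF^*)+\eps L\le (F_k+\eps)\,w(\cF^*).
  \]
  We output the labels of $\cF$, and~\eqref{eq:ratio} gives the claimed
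  ratio.
\end{proof}

\end{document}
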